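\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}[1]{\widehat{#1}}
\newcommand{\var}{\operatorname{Var}}

\title{Integral approximation by kernel smoothing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider independent points $X_1,\dots,X_n$ with density $f$ on $\R^d$, and let $\w f^{(i)}$ be the kernel estimator of $f$ computed without $X_i$. Delyon and Portier proved that, for smooth enough $f$ and suitable bandwidths,
\[
n^{-1}\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)}-\int\varphi(x)\,dx=o_\P(n^{-1/2}).
\]
Their main theorem gives explicit rates for this estimator and for a bias-corrected version. We give a short and elementary proof of both rates, under the same assumptions. The two estimators are compared with a single $U$-statistic, whose variance is read from Hoeffding's formula. Neither the Efron--Stein inequality, nor Rosenthal's inequality, nor the uniform consistency of kernel estimators is needed. Carrying the expansion one term further improves the bound for the corrected estimator: it beats root $n$ when $f$ has more than $2d/3$ bounded derivatives, instead of $3d/4$.
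\end{abstract}

\section{Introduction}

Suppose that a function $\varphi:\R^d\to\R$ is observed at independent points $X_1,\dots,X_n$ with common density $f$. Given a kernel $K$ and a bandwidth $h=h_n>0$, put $K_h=h^{-d}K(\cdot/h)$ and
\[
\w f^{(i)}(x)=\frac1{n-1}\sum_{j\ne i}K_h(x-X_j).
\]
Delyon and Portier \cite{DP16} showed that, under regularity conditions,
\begin{equation}\label{result}
n^{-1}\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)}-\int\varphi(x)\,dx=o_\P(n^{-1/2}).
\end{equation}
Dividing by an estimate of $f$ is thus better than dividing by $f$. Their main theorem bounds the error in (\ref{result}), and gives a smaller bound for an estimator that includes a bias correction.

A first form of (\ref{result}) is attributed in \cite{DP16} to Vial \cite{Vial}. Aza\"is, Delyon and Portier \cite{ADP} extended the rate of the uncorrected estimator to Markov chains, and Cl\'emen\c con and Portier \cite{CP} obtained nonasymptotic bounds that are uniform over classes of integrands. For the corrected estimator, the only proof we know is that of \cite{DP16} and its earlier version \cite{DP13}. It splits the error into six terms, each with its own estimate. The hardest one is handled by the Efron--Stein inequality together with bounds on conditional covariances. Another requires Rosenthal's inequality, and the denominators are controlled by a strong uniform consistency theorem \cite{DW}.

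Our proof rests on two observations.
\begin{itemize}
\item[(A)] Let $\delta$ be the relative deviation of the density estimate from its mean. Up to a cubic error, the correction replaces $1/(1+\delta)$ by $1-\delta+\gamma$, where $\gamma$ is $\delta^2$ with its diagonal terms removed. Kept together, these three terms form one $U$-statistic of order three, which approximates both estimators.
\item[(B)] This $U$-statistic need not be split into degenerate parts. Its first projection is, up to a constant and the smoothing bias, the difference between $\varphi/f$ and its kernel regularization. For the other two projections the crude bound $\E Z^2\le\sup|Z|\,\E|Z|$ already gives the required order.
\end{itemize}

The ingredients have a history. The expansion of the reciprocal around $K_h*f$, the cancellation in the linear term, and the fact that the variance estimate removes the diagonal of the square all appear in \cite{DP16}. The variance formula is Hoeffding's \cite{Hoeffding}, and the use of projections for $U$-statistics that depend on a bandwidth is familiar from Powell, Stock and Stoker \cite{PSS}. Quadratic expansions in a kernel estimator, and the resulting bias of order $(nh^d)^{-1}$, are studied by Cattaneo, Crump and Jansson \cite{CCJ}. Replacing the powers in an expansion by $U$-statistics is also the principle behind higher order influence functions \cite{RLTV}. What we add is the reduction (A)--(B), which makes the heavier tools unnecessary, and a sharper rate that follows from it.

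Section~\ref{s2} states the theorem and its refinement. Section~\ref{s3} contains the proofs, which use no result from the papers above.

\section{Rates faster than root $n$}\label{s2}

\subsection{Main result}

The two estimators of $I(\varphi)=\int\varphi(x)\,dx$ are
\[
\w I(\varphi)=\frac1n\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)},\qquad
\w I_c(\varphi)=\frac1n\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)}\biggl(1-\frac{\w v^{(i)}(X_i)}{\w f^{(i)}(X_i)^2}\biggr),
\]
where terms with $\varphi(X_i)=0$ count as zero and
\[
\w v^{(i)}(x)=\frac1{(n-1)(n-2)}\sum_{j\ne i}\bigl(K_h(x-X_j)-\w f^{(i)}(x)\bigr)^2 .
\]
Write $s=k+\alpha$ with $k\ge0$ an integer and $0<\alpha\le1$. A bounded, $k$ times differentiable function $\varphi$ lies in the Nikolski class $\mathcal H(s,M)$ if each of its partial derivatives $\varphi^{(l)}$ of order $k$ satisfies
\begin{equation}\label{nik}
\int\bigl(\varphi^{(l)}(x+u)-\varphi^{(l)}(x)\bigr)^2dx\le M|u|^{2\alpha},\qquad u\in\R^d .
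\end{equation}
We work under the assumptions of \cite{DP16}.
\begin{itemize}
\item[(A1)] $\varphi$ has compact support $Q$ and belongs to $\mathcal H(s,M)$ for some $s,M>0$.
\item[(A2)] $f$ is bounded and has bounded derivatives of order $r$ on $\R^d$, for an integer $r\ge1$.
\item[(A3)] $f\ge b$ on $Q$, for some $b>0$.
\item[(A4)] $K$ is symmetric and $|K(u)|\le m_1e^{-m_2|u|}$ for some $m_1,m_2>0$. It has order $r$, meaning that $\int R(u)K(u)\,du=R(0)$ for every polynomial $R$ of degree less than $r$.
\end{itemize}

\begin{theorem}[Delyon and Portier \cite{DP16}, Theorem 1]\label{main}
Assume \textup{(A1)--(A4)}. Then
\begin{align}
n^{1/2}\bigl(\w I(\varphi)-I(\varphi)\bigr)&=O_\P\bigl(h^s+n^{1/2}h^r+n^{-1/2}h^{-d}\bigr),\tag{i}\\
n^{1/2}\bigl(\w I_c(\varphi)-I(\varphi)\bigr)&=O_\P\bigl(h^s+n^{1/2}h^r+n^{-1/2}h^{-d/2}+n^{-1}h^{-3d/2}\bigr),\tag{ii}
\end{align}
each bound holding whenever the sum on its right-hand side tends to zero.
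\end{theorem}

\begin{remark}
The statement in \cite{DP16} reads ``(A1) to (A2)''. This is a misprint: all four assumptions are used in its proof and are listed in \cite{DP13}. As in \cite{DP16}, the kernel may be discontinuous or take negative values, and no relation between $r$ and $s$ is imposed.
\end{remark}

\begin{remark}
The only property of the bandwidth that we use is
\begin{equation}\label{band}
h\to0,\qquad nh^d/(\log n)^2\to\infty .
\end{equation}
It follows from the hypothesis of either (i) or (ii), since each forces $h\to0$ and $nh^d\ge n^{1/3}$ for large $n$.
\end{remark}

\subsection{On a refinement of Theorem \ref{main}}

The cubic error left by the correction is itself close to a centred $U$-statistic. This allows us to reduce the last term in (ii).

\begin{theorem}\label{refined}
Assume \textup{(A1)--(A4)} and \textup{(\ref{band})}. Then
\[
n^{1/2}\bigl(\w I_c(\varphi)-I(\varphi)\bigr)=O_\P\bigl(h^s+n^{1/2}h^r+n^{-1/2}h^{-d/2}+n^{-3/2}h^{-2d}\bigr).
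\]
\end{theorem}

With $h=n^{-\beta}$, this bound tends to zero when $1/(2r)<\beta<3/(4d)$. Such a $\beta$ exists if $r>2d/3$, whereas (ii) requires $r>3d/4$. Theorem~\ref{refined} plays no part in the proof of Theorem~\ref{main}.

\section{Proofs}\label{s3}

\subsection*{Notation}

We write $\lesssim$ and $O(\cdot)$ for bounds whose constants do not depend on $n$, $h$ or the variables involved. Norms $\|\cdot\|_p$ refer to Lebesgue measure. Put
\[
m=n-1,\qquad N=nh^d,\qquad g_h=K_h*g\quad\text{for any function }g,
\]
and let $\psi=\varphi/f$ on $Q$ and $\psi=0$ elsewhere. Taylor's formula gives (Lemma~\ref{smooth} below)
\begin{equation}\label{bias}
\|f_h-f\|_\infty\lesssim h^r,\qquad \|\psi_h-\psi\|_2\lesssim h^s+h^r .
\end{equation}
By (\ref{band}) we may therefore assume that $n\ge4$, $h\le1$, $N\ge1$, and $f_h\ge b/2$ on $Q$. For $x\in Q$ define
\[
a(x)=\frac{\varphi(x)}{f_h(x)},\qquad \xi(x,y)=\frac{K_h(x-y)}{f_h(x)}-1,
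\]
and let both functions vanish for $x\notin Q$. The function $a$ is uniformly bounded. Set $L(x,y)=1+|K_h(x-y)|$, which is symmetric. Since $f$ is bounded and $K$ is bounded and integrable,
\begin{equation}\label{basic}
\E\,\xi(x,X_1)=0,\qquad |\xi|\lesssim L\lesssim h^{-d},\qquad \E\,L(x,X_1)\lesssim1 .
\end{equation}
In particular $\E\,\xi(x,X_1)^2\lesssim h^{-d}$. Finally, let $\xi_{ij}=\xi(X_i,X_j)$ and, summing over indices other than $i$,
\[
\delta_i=\frac1m\sum_j\xi_{ij},\qquad \gamma_i=\frac1{m(m-1)}\sum_{j\ne j'}\xi_{ij}\xi_{ij'} .
\]

\subsection{Proof of Theorem \ref{main}}

We compare both estimators with
\[
U=\frac1n\sum_{i=1}^na(X_i)(1-\delta_i+\gamma_i)
\]
on the event $A=\{\max_i|\delta_i|\le1/2\}$.

\medskip\noindent\emph{Step 1. On $A$,}
\begin{equation}\label{compare}
|\w I(\varphi)-U|\lesssim\frac1n\sum_i\bigl(\delta_i^2+|\gamma_i|\bigr),\qquad
|\w I_c(\varphi)-U|\lesssim\frac1n\sum_i\bigl(|\delta_i|^3+|\delta_i\gamma_i|\bigr).
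\end{equation}
Expanding the square gives $\sum_j(\xi_{ij}-\delta_i)^2=m(m-1)(\delta_i^2-\gamma_i)$. Hence, for $X_i\in Q$,
\[
\w f^{(i)}(X_i)=f_h(X_i)(1+\delta_i),\qquad \w v^{(i)}(X_i)=f_h(X_i)^2(\delta_i^2-\gamma_i),
\]
so that
\[
\w I(\varphi)=\frac1n\sum_i\frac{a(X_i)}{1+\delta_i},\qquad
\w I_c(\varphi)=\frac1n\sum_ia(X_i)\frac{1+2\delta_i+\gamma_i}{(1+\delta_i)^3}.
\]
The claim follows from the identities
\begin{align}
\frac1{1+\delta}-(1-\delta+\gamma)&=\frac{\delta^2}{1+\delta}-\gamma,\nonumber\\
\frac{1+2\delta+\gamma}{(1+\delta)^3}-(1-\delta+\gamma)&=\frac{2\delta^3+\delta^4-\gamma(3\delta+3\delta^2+\delta^3)}{(1+\delta)^3}.\label{ident}
\end{align}

\medskip\noindent\emph{Step 2. For each fixed $p\ge1$,}
\begin{equation}\label{moments}
\P(A^c)\lesssim ne^{-\sqrt N/2},\qquad \E|\delta_1|^p\lesssim N^{-p/2},\qquad \E\gamma_1^2\lesssim N^{-2}.
\end{equation}
Given $X_1$, the variables $\sqrt N\xi_{1j}/m$, $j\ge2$, are independent and centred. By (\ref{basic}) they are $O(N^{-1/2})=O(1)$ and have variance $O(1/n)$. As $e^z=1+z+O(z^2)$ on bounded sets,
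\[
\E\,e^{\pm\sqrt N\delta_1}\le\bigl(1+O(1/n)\bigr)^m\lesssim1 .
\]
This gives the second bound, and the first by Markov's inequality and a union bound. For the third, $\gamma_1$ is the average of the $\binom m2$ products $\xi_{1j}\xi_{1j'}$ with $2\le j<j'$. Given $X_1$, these are orthogonal and have second moment $O(h^{-2d})$.

\medskip\noindent\emph{Step 3. The mean squared error of $U$ satisfies}
\begin{equation}\label{mse}
\E\bigl(U-I(\varphi)\bigr)^2\lesssim h^{2r}+n^{-1}h^{2s}+n^{-2}h^{-d}.
\end{equation}
By definition, $U$ is the average over all ordered triples of distinct sample points of
\[
G(x,y,z)=a(x)\bigl(1-\xi(x,y)+\xi(x,y)\xi(x,z)\bigr).
\]
Since $\xi$ is centred in its second variable, the mean of $U$ is $\mu=\int\varphi f/f_h$, and $\mu=I(\varphi)+O(h^r)$ by (\ref{bias}). Let $G_q$ be the conditional expectation, given $X_1,\dots,X_q$, of the symmetrization of $G(X_1,X_2,X_3)$. Hoeffding's formula (Lemma~\ref{hoeff} below) gives
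\begin{equation}\label{var}
\var U\lesssim n^{-1}\var G_1+n^{-2}\var G_2+n^{-3}\var G_3 .
\end{equation}

For $G_2$ and $G_3$ we use only $|G(x,y,z)|\lesssim L(x,y)L(x,z)$ and (\ref{basic}). These show that $\E|G|\lesssim1$ and $|G_3|\lesssim h^{-2d}$. They also show that $|G_2|\lesssim h^{-d}$: whichever variable is integrated, integrate one factor $L$ containing it and bound the other factor by its supremum. Therefore
\[
\var G_q\le\sup|G_q|\,\E|G|\lesssim h^{-(q-1)d},\qquad q=2,3 .
\]
As $N\ge1$, the last two terms of (\ref{var}) are $O(n^{-2}h^{-d})$.

For $G_1$, the centring of $\xi$ and the symmetry of $K$ give
\[
\E\,G(t,X_2,X_3)=a(t),\qquad \E\,G(X_2,t,X_3)=2\mu-(af/f_h)_h(t),\qquad \E\,G(X_2,X_3,t)=\mu .
\]
By (\ref{bias}), both $a$ and $af/f_h$ are uniformly within $O(h^r)$ of $\psi$. Adding the three expressions at $t=X_1$, we get
\[
3G_1=3\mu+(\psi-\psi_h)(X_1)+O(h^r).
\]
Since $f$ is bounded, (\ref{bias}) yields $\var G_1\lesssim h^{2s}+h^{2r}$, and (\ref{mse}) follows.

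\medskip\noindent\emph{Step 4. Conclusion.}
By (\ref{compare}), (\ref{moments}) and the Cauchy--Schwarz inequality,
\[
\E\bigl[1_A|\w I(\varphi)-U|\bigr]\lesssim N^{-1},\qquad \E\bigl[1_A|\w I_c(\varphi)-U|\bigr]\lesssim N^{-3/2}.
\]
Moreover $\P(A)\to1$ by (\ref{band}) and (\ref{moments}). Markov's inequality and (\ref{mse}) now give (ii). They also give (i), because $h^{-d/2}\le h^{-d}$.\qed

\subsection{Proof of Theorem \ref{refined}}

For $|\delta|\le1/2$, the right-hand side of (\ref{ident}) equals $2\delta^3-3\delta\gamma+O(\delta^4+\delta^2|\gamma|)$. Let $\tau_i=m^{-3}\sum\xi_{ij}\xi_{ij'}\xi_{ij''}$, where the sum is over distinct $j,j',j''$ other than $i$. In terms of $S_p=\sum_{j\ne i}\xi_{ij}^p$ we have
\[
m^3\tau_i=S_1^3-3S_1S_2+2S_3,\qquad S_1=m\delta_i,\qquad S_2=S_1^2-m(m-1)\gamma_i .
\]
Hence
\[
2\delta_i^3-3\delta_i\gamma_i=-\tau_i-3m^{-1}\delta_i\gamma_i+2m^{-3}S_3 .
\]
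By (\ref{basic}) and (\ref{moments}), each of $\delta_i^4$, $\delta_i^2|\gamma_i|$, $m^{-1}|\delta_i\gamma_i|$ and $m^{-3}|S_3|$ has expectation $O(N^{-2})$. With $V=n^{-1}\sum_ia(X_i)\tau_i$, it follows that
\[
\E\bigl[1_A|\w I_c(\varphi)-U+V|\bigr]\lesssim N^{-2}.
\]
In view of (\ref{mse}), it remains to prove that $\E V^2\lesssim n^{-2}h^{-d}$.

Up to a factor at most one, $V$ is the $U$-statistic with kernel $F=a(x)\prod_{j=1}^3\xi(x,y_j)$. Integrating any $y_j$ against $f$ gives zero, so $\E V=0$ and $F_1=0$ in the notation of Lemma~\ref{hoeff}. Also $|F|\lesssim\prod_jL(x,y_j)$, so $\E|F|\lesssim1$. To bound $F_q$ for $q\ge2$, first integrate the $y_j$ that are not conditioned on, each at the cost of a constant. If $x$ is conditioned on, $q-1$ factors $L$ remain. Otherwise $q$ factors remain, and the integral in $x$ absorbs one of them. In both cases $|F_q|\lesssim h^{-(q-1)d}$. As in Step 3,
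\[
\E V^2\lesssim\sum_{q=2}^4n^{-q}h^{-(q-1)d}\lesssim n^{-2}h^{-d},
\]
which completes the proof.\qed

\subsection{Two lemmas}

The first lemma is due to Hoeffding \cite{Hoeffding}; we recall its proof.

\begin{lemma}\label{hoeff}
Let $G$ be a bounded function of $p\le n$ variables, and let $U$ be the average of $G(X_{i_1},\dots,X_{i_p})$ over distinct indices. Let $\bar G$ be the average of $G$ over the permutations of its arguments, and $G_q=\E[\bar G(X_1,\dots,X_p)\mid X_1,\dots,X_q]$. Then
\[
\var U\le C_p\sum_{q=1}^pn^{-q}\var G_q,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
$U$ is the average of $\bar G$ over the subsamples of size $p$. If two subsamples share exactly $q$ indices, the corresponding terms are independent given the shared variables. Their covariance is thus $\var G_q$, and is zero for $q=0$. The proportion of such pairs of subsamples is $\binom pq\binom{n-p}{p-q}/\binom np\le C_pn^{-q}$.
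\end{proof}

The second lemma is the usual bias computation (see \cite{Tsybakov}, Section 1.2), applied to a product.

\begin{lemma}\label{smooth}
Under \textup{(A1)--(A4)}, the bounds \textup{(\ref{bias})} hold for $0<h\le1$.
\end{lemma}

\begin{proof}
Let $g$ be a bounded function and, for each $x$, let $R_x$ be a polynomial of degree less than $r$ with $R_x(0)=g(x)$. By (A4),
\begin{equation}\label{kill}
g_h(x)-g(x)=\int\bigl(g(x-hu)-R_x(-hu)\bigr)K(u)\,du ,
\end{equation}
and $|K|$ has moments of all orders. Taking for $R_x$ the Taylor polynomial of $f$ at $x$ of degree $r-1$ gives the first bound.

For the second, choose a smooth function $\theta$ equal to $1$ on $Q$, with compact support in the open set $\{f>0\}$. Then $\psi=\varphi\chi$, where $\chi=\theta/f$, extended by zero, has bounded derivatives up to order $r$. Let $P_x$ and $T_x$ be the Taylor polynomials at $x$ of $\varphi$ and $\chi$, of degrees $k$ and $r-1$ respectively. The coefficients of $T_x$ are bounded, and $|\chi(x+v)-T_x(v)|\lesssim|v|^r$. The coefficients of $P_x$ are square integrable in $x$: those of order less than $k$ are continuous with compact support, and for those of order $k$ we take $|u|>\operatorname{diam}Q$ in (\ref{nik}).

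Next, $\varphi(x+v)-P_x(v)$ has norm $O(|v|^s)$ in $L_2(dx)$. For $k=0$ this is (\ref{nik}). For $k\ge1$ it follows from (\ref{nik}) and Minkowski's inequality, since for almost every $x$
\[
\varphi(x+v)-P_x(v)=\sum_{l_1+\dots+l_d=k}\frac{k\,v^l}{l!}\int_0^1(1-t)^{k-1}\bigl(\varphi^{(l)}(x+tv)-\varphi^{(l)}(x)\bigr)\,dt .
\]
Consequently
\[
\psi(x+v)-P_x(v)T_x(v)=\bigl(\varphi(x+v)-P_x(v)\bigr)\chi(x+v)+P_x(v)\bigl(\chi(x+v)-T_x(v)\bigr)
\]
has norm $O\bigl(|v|^s+|v|^r(1+|v|)^k\bigr)$ in $L_2(dx)$. The monomials of $P_xT_x$ of degree at least $r$ satisfy the same bound. Deleting them leaves a polynomial $R_x$ of degree less than $r$ with $R_x(0)=\psi(x)$. By (\ref{kill}) and Minkowski's inequality,
\[
\|\psi_h-\psi\|_2\lesssim\int\bigl(|hu|^s+|hu|^r(1+|u|)^k\bigr)|K(u)|\,du\lesssim h^s+h^r .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} Aza\"is, R., Delyon, B. and Portier, F. (2018). Integral estimation based on Markovian design. \emph{Adv. in Appl. Probab.} \textbf{50}. arXiv:1609.01165.

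\bibitem{CCJ} Cattaneo, M.D., Crump, R.K. and Jansson, M. (2013). Generalized jackknife estimators of weighted average derivatives. \emph{J. Amer. Statist. Assoc.} \textbf{108} 1243--1256.

\bibitem{CP} Cl\'emen\c con, S. and Portier, F. (2018). Beating Monte Carlo integration: a nonasymptotic study of kernel smoothing methods. \emph{Proc. Mach. Learn. Res.} \textbf{84} 548--556.

\bibitem{DP13} Delyon, B. and Portier, F. (2013). On the acceleration of some empirical means with application to nonparametric regression. arXiv:1312.4497.

\bibitem{DP16} Delyon, B. and Portier, F. (2016). Integral approximation by kernel smoothing. \emph{Bernoulli} \textbf{22} 2177--2208. arXiv:1409.0733.

\bibitem{DW} Devroye, L.P. and Wagner, T.J. (1980). The strong uniform consistency of kernel density estimates. In \emph{Multivariate Analysis V} 59--77. Amsterdam: North-Holland.

\bibitem{Hoeffding} Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} \textbf{19} 293--325.

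\bibitem{PSS} Powell, J.L., Stock, J.H. and Stoker, T.M. (1989). Semiparametric estimation of index coefficients. \emph{Econometrica} \textbf{57} 1403--1430.

\bibitem{RLTV} Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.

\bibitem{Tsybakov} Tsybakov, A.B. (2009). \emph{Introduction to Nonparametric Estimation}. New York: Springer.

\bibitem{Vial} Vial, C. (2003). Ph.D. thesis, Chapter 7, equation (7.27), as cited in \cite{DP16}.

\end{thebibliography}

\end{document}
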